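\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\usepackage{enumitem}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\orderO}{\mathcal{O}}

\title{Recognizing and Certifying Series-Parallel Matrices\\ with Two Breadth-First Searches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  A binary matrix is series-parallel if it can be emptied by repeatedly deleting a row or column that duplicates another one or has at most one nonzero.
  Walter proved that, for an $m$-by-$n$ matrix with $k$ nonzeros, one can find either such a sequence of deletions or a minimal non-series-parallel submatrix in expected $\orderO(m+n+k)$ time.
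  We give a short, self-contained proof in which the bound holds in the worst case.
  One breadth-first search fixes the order of the deletions, and if a deletion fails, a second one finds the submatrix.
  The proof uses no hashing, no decomposition and no structure theorem.
\end{abstract}

\section{Introduction}
\label{sec_intro}

Let $A \in \{0,1\}^{m \times n}$ be given by its dimensions and a list of its $k$ nonzeros.
An \emph{SP-reduction} deletes a row or column that has no nonzero (\emph{zero reduction}), has exactly one nonzero (\emph{unit reduction}), or equals another row or column, respectively (\emph{copy reduction}).
We call $A$ \emph{series-parallel} if $m+n$ successive SP-reductions delete all its rows and columns, and \emph{SP-reduced} if it admits no SP-reduction.
Throughout, \emph{linear} means $\orderO(m+n+k)$ on a random access machine.
We study the following task.

\begin{problem}
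  \label{prob_sp}
  Given a binary matrix, either find SP-reductions that empty it, or establish that it is not series-parallel and find a minimal non-series-parallel submatrix.
\end{problem}

The main result of Walter~\cite[Theorem~6 and the subsequent remarks]{Walter} is that Problem~\ref{prob_sp} can be solved in expected linear time, the submatrix being a so-called wheel matrix.
His algorithm first applies SP-reductions exhaustively, detecting copies by randomized hashing.
It then looks for a chordless cycle in the bipartite graph of the matrix.
If the cycle is too short, it is grown to a maximal all-ones submatrix and a path around the latter is sought, following Truemper~\cite{Truemper}.
If there is no such path, the matrix is a $2$-sum.
A separate lemma shows that neither summand is series-parallel, and the algorithm recurses on the smaller one.

The problem also has a history in graph theory.
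By work of Bandelt and Mulder~\cite{BandeltM}, the bipartite graphs of series-parallel matrices are those whose components are \emph{distance-hereditary}; see also~\cite{ApollonioCFM}.
Bandelt and Mulder characterized these graphs by forbidden induced subgraphs and by conditions on the levels of a breadth-first search.
Building on their theory and on work of Hammer and Maffray~\cite{HammerM}, Damiand, Habib and Paul~\cite{DamiandHP} recognize distance-hereditary graphs in linear time by computing a candidate sequence of reductions and verifying it afterwards.
A one-pass algorithm appears in~\cite{Damiand}, and one based on prefix trees in~\cite{NakanoUU}.
Brandst\"adt and Mosca~\cite{BrandstaedtM} test the level conditions in a subroutine for bipartite graphs and derive forbidden subgraphs from their violation.

\paragraph{Contribution.}
We solve Problem~\ref{prob_sp} in deterministic linear time (Theorem~\ref{thm_main}).
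Given the work just cited, it is no surprise that randomization can be avoided; our contribution is the simplicity of the proof.
The algorithm has a single test, namely whether two sorted lists are equal.
A successful test is paid for by deleting one of the lists.
The first unsuccessful test yields the certificate by a single shortest-path computation (Lemma~\ref{lem_wheel}).
This computation takes place in the \emph{input} graph, so we need to know nothing about the deletions made before.
Compared with~\cite{Walter}, this removes the hashing, the exhaustive reduction, the all-ones submatrix, the $2$-sum lemma and the recursion.
Compared with the graph-theoretic route, it removes the structure theorem, the level conditions and the verification.
The characterization by forbidden submatrices comes out as a consequence.

Three ideas are borrowed.
The order in which we visit rows and columns is the one of~\cite{DamiandHP}, specialized to bipartite graphs.
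Eliminating nodes that are not inner nodes of an induced four-node path goes back to Jamison and Olariu~\cite{JamisonO}, who used lexicographic breadth-first search.
Turning a failed elimination step into a certificate, via a shortest path that avoids a neighborhood, is familiar from chordal graphs~\cite{TarjanY}.

\paragraph{Outline.}
Sections~\ref{sec_reduction} and~\ref{sec_nonsp} contain the complete proof of the main theorem.
The two sections after them are not needed for it.
They give deterministic versions of the other two algorithmic theorems of~\cite{Walter}, on ternary matrices (Section~\ref{sec_ternary}) and on maximal sequences of SP-reductions (Section~\ref{sec_maximal}).

\section{Recognizing series-parallel matrices}
\label{sec_reduction}

Let $G$ be the bipartite graph whose nodes are the rows and columns of $A$ and whose edges are the nonzeros.
Submatrices correspond to induced subgraphs $H$ of $G$, and we write $N_H(v)$ for the set of neighbors of $v$ in $H$.
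Two distinct nodes with the same neighbors are \emph{twins}.
Thus an SP-reduction deletes a node that has a twin or has degree at most~$1$.

\subsection{Data structures}

We store $G$ by doubly-linked adjacency lists, sorted by node index, in which the two occurrences of each edge point to each other.
Bucket sort builds these lists in linear time.
A node can then be deleted in constant time plus constant time per incident edge.

Choose a \emph{root} in each component of $G$, and let the \emph{depth} of a node be its distance from the root of its component.
As $G$ is bipartite, the depths of adjacent nodes differ by exactly~$1$.
The neighbors of $v$ of smaller depth are its \emph{parents}, and the others are its \emph{children}.
A \emph{level order} $\prec$ lists the nodes
\begin{center}
  by decreasing depth and, within each depth, by increasing number of parents,
\end{center}
with ties broken arbitrarily.
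Breadth-first search and bucket sort produce one in linear time.
Depths, parents, children and $\prec$ are not updated when nodes are deleted.

\subsection{Reduction algorithm}

We repeatedly take the first remaining node and try to delete all but one of its neighbors as copies.
A \emph{blocking path} is an induced path $(b,v,a,w)$ of $G$ such that $v$ precedes $a$, $b$ and $w$ in the level order.

\bigskip

\begin{algorithm}[H]
  \DontPrintSemicolon
  \KwIn{Matrix $A \in \{0,1\}^{m \times n}$ with bipartite graph $G$}
  \KwOut{A sequence of $m+n$ SP-reductions, or a blocking path}
  Compute a level order $\prec$ of $G$, and let $H$ be a copy of $G$.\;
  \While{$H$ has a node}
  {
    Let $v$ be the $\prec$-first node of $H$.\;
    \While{$v$ has two distinct neighbors $a$ and $b$ in $H$}
    {
      \eIf{$N_H(a) = N_H(b)$}
      {
        Delete $b$ from $H$. \label{line_copy}\;
      }
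      {
        Pick $w \in N_H(a) \setminus N_H(b)$, exchanging the names $a$ and $b$ if necessary.\;
        \Return{$(b,v,a,w)$.} \label{line_fail}\;
      }
    }
    Delete $v$ from $H$. \label{line_unit}\;
  }
  \Return{\textnormal{the sequence of deletions.}}
  \caption{Applying SP-reductions along a level order.}
  \label{algo_reduce}
\end{algorithm}

\bigskip

\begin{lemma}
  \label{lem_reduce}
  Algorithm~\ref{algo_reduce} returns $m+n$ SP-reductions or a blocking path in linear time.
\end{lemma}

\begin{proof}
  Line~\ref{line_copy} is a copy reduction, and line~\ref{line_unit} is a unit or zero reduction.
  The path in line~\ref{line_fail} is induced because $G$ is bipartite and $w$ is not adjacent to $b$.
  It is blocking because it lies in $H$, whose first node is $v$.

  We find the successive nodes $v$ in one pass through the order.
  To compare $N_H(a)$ with $N_H(b)$ we scan both lists up to their first difference, which takes $\orderO(|N_H(b)|)$ time and yields $w$ if they differ.
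  Afterwards $b$ is deleted or the algorithm stops.
  Hence all comparisons and deletions together take linear time.
\end{proof}

\section{Certifying non-series-parallel matrices}
\label{sec_nonsp}

For $\ell \geq 3$, let $M_\ell$ be the $\ell$-by-$\ell$ binary matrix whose nonzeros are at the positions $(i,i)$ and $(i+1,i)$, with indices taken modulo $\ell$.
Let $M'_\ell$ have one more nonzero, at position $(1,2)$.
These matrices, with rows and columns in any order, are the \emph{wheel matrices}.
We call the corresponding induced subgraphs \emph{wheels}.
Thus a wheel is a cycle of length at least~$6$ that has either no chord, or a single chord joining two nodes at distance~$3$ along the cycle.

The following characterization is Theorem~3 of~\cite{Walter} and, in the language of graphs, is due to Bandelt and Mulder~\cite{BandeltM}.
We will obtain it at the end of this section.

\begin{theorem}
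  \label{thm_characterization}
  A binary matrix is series-parallel if and only if it has no wheel submatrix.
\end{theorem}

\subsection{Wheels and reductions}

We first check that wheels are valid certificates.

\begin{lemma}
  \label{lem_survive}
  If an SP-reduction is applied to a bipartite graph with a wheel $W$, then the resulting graph has a wheel containing all remaining nodes of $W$.
  In particular, a matrix with a wheel submatrix is not series-parallel.
\end{lemma}

\begin{proof}
  All degrees in $W$ are at least~$2$.
  Moreover, $W$ has no twins: they would be opposite nodes of a $4$-cycle, and such nodes have degrees $2$ and $3$ in $W$.
  So if the deleted node belongs to $W$, then it has a twin outside $W$, which can take its place.
\end{proof}

\subsection{Wheel search}

The next lemma is the only place in the proof where the choice of the order matters.

\begin{lemma}
  \label{lem_wheel}
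  Let $(b,v,a,w)$ be a blocking path, and let $G'$ arise from $G$ by deleting $v$ and all its neighbors except $b$.
  Then $G'$ contains a path from $b$ to $S := N_G(a) \setminus N_G(b)$.
  Every shortest such path, together with $v$ and $a$, induces a wheel of $G$.
\end{lemma}

\begin{proof}
  Let $d$ be the depth of $v$.
  Since $a$ and $b$ come after $v$, both are parents of $v$, and so $d \geq 2$.
  Let $X$ be the set of nodes of depth at most $d-2$ in the component of $v$.
  It induces a connected subgraph of $G'$, and every node of depth $d-1$ in that component has a neighbor in $X$.
  This applies to $b$.
  As $w \in S$, it suffices for the first claim to connect $w$ to $X$ in $G'$.
  If $w$ is a parent of $a$, then $w \in X$.
  Otherwise $w$ has depth $d$, and $v \prec w$ implies that $w$ has at least as many parents as $v$.
  Since $w$ misses the parent $b$ of $v$, it has a parent that is not adjacent to $v$.
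  This parent lies in $G'$ and has a neighbor in $X$.

  Now let $p_0, p_1, \dotsc, p_t$ be a shortest path in $G'$ from $p_0 = b$ to $S$.
  It is induced, and $t \geq 3$ because $t$ is odd and $p_1 \notin S$.
  By the definition of $G'$, the only neighbor of $v$ on it is $p_0$.
  For $2 \leq i < t$, the node $p_i$ is neither adjacent to $b$ nor in $S$, so it is not adjacent to $a$.
  Nor is $p_0$, as $G$ is bipartite.
  Hence $a, v, p_0, p_1, \dotsc, p_t$ is a cycle of length $t+3 \geq 6$ whose only possible chord is $\{a,p_1\}$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}
  \label{thm_main}
  There is a deterministic algorithm that, given $A \in \{0,1\}^{m \times n}$ with $k$ nonzeros, decides in $\orderO(m+n+k)$ time whether $A$ is series-parallel.
  If so, it returns $m+n$ SP-reductions that empty $A$.
  If not, it returns a wheel submatrix of $A$ all of whose proper submatrices are series-parallel.
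\end{theorem}

\begin{proof}
  Run Algorithm~\ref{algo_reduce}.
  By Lemma~\ref{lem_reduce} we obtain the reductions or a blocking path in linear time.
  In the second case, a breadth-first search from $b$ in $G'$ finds a wheel by Lemma~\ref{lem_wheel}, and $A$ is not series-parallel by Lemma~\ref{lem_survive}.
  In particular, every matrix without a wheel submatrix is series-parallel.

  If the wheel has a chord and more than six nodes, we discard the two nodes that the chord bypasses.
  We are left with a wheel that is chordless or has six nodes.
  Its proper induced subgraphs have no cycle of length at least~$6$, and hence no wheel, so their matrices are series-parallel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_characterization}]
  Combine Lemma~\ref{lem_survive} and Theorem~\ref{thm_main}.
\end{proof}

\section{Extension to ternary matrices}
\label{sec_ternary}

For matrices with entries in $\{-1,0,1\}$, a copy reduction may also delete the negative of another row or column, and series-parallel matrices are defined accordingly.
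As in Algorithm~3 of~\cite{Walter}, we return two kinds of certificates.
By a \emph{signed wheel matrix} we mean a ternary matrix whose support is a wheel matrix.
A \emph{signed $N_2$} is a ternary $2$-by-$2$ matrix whose four entries have product $-1$.
Equivalently, it arises from $N_2 = \left(\begin{smallmatrix} -1 & 1 \\ 1 & 1 \end{smallmatrix}\right)$ by negating rows and columns.

\begin{theorem}
  \label{thm_ternary}
  For $A \in \{-1,0,1\}^{m \times n}$ one can decide in deterministic linear time whether $A$ is series-parallel, and find $m+n$ SP-reductions if it is, and a signed wheel or signed $N_2$ submatrix if it is not.
\end{theorem}

\begin{proof}
  Run Algorithm~\ref{algo_reduce} on the support of $A$, with one more test before line~\ref{line_copy}.
  Say that $a$ and $b$ are rows.
  We check in $\orderO(|N_H(b)|)$ time whether $A_{a,x} A_{b,x}$ has the same value for all $x \in N_H(b)$.
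  If so, deleting $b$ is a ternary copy reduction.
  If not, two columns with different values form a signed $N_2$ with $a$ and $b$, and we stop.
  A blocking path yields a signed wheel submatrix by Lemma~\ref{lem_wheel}.

  Neither kind of certificate admits a ternary SP-reduction.
  So if a reduction of the whole matrix deletes one of its rows or columns, a possibly negated copy outside the certificate can replace it, as in Lemma~\ref{lem_survive}.
  Thus a matrix containing a certificate cannot be emptied.
\end{proof}

\section{Extension to maximal sequences of reductions}
\label{sec_maximal}

We return to binary matrices.
Algorithm~\ref{algo_reduce} stops at the first obstacle, whereas for preprocessing one wants to continue until the matrix is SP-reduced.
Walter~\cite[Theorem~2]{Walter} achieves this in expected linear time.
For general graphs, Lanlignel, Raynaud and Thierry~\cite{LanlignelRT} use digital search trees to obtain either linear time or linear space.
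We show that a second pass along a level order gives both bounds deterministically for matrices.
We may assume that $G$ is connected, since its components can be renumbered and treated separately.

Call a node \emph{prunable} if its neighbors are pairwise twins.
Equivalently, it is not an inner node of an induced four-node path; such nodes are called semi-simplicial in~\cite{JamisonO}.
To \emph{prune} it is to delete its neighbors until at most one is left, and then the node itself.
Nodes of degree at most~$1$ are prunable, nodes of a wheel are not, and a prunable node stays prunable when other nodes are deleted.
Moreover,
\begin{equation}
  \label{eq_twin}
  \text{deleting a node that has a twin creates no new twins and no new prunable nodes.}
\end{equation}
Indeed, the twin distinguishes the same pairs of nodes as the deleted node, and can replace it in any induced four-node path.

\bigskip

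\begin{algorithm}[H]
  \DontPrintSemicolon
  \KwIn{Matrix $A \in \{0,1\}^{m \times n}$ with connected bipartite graph $G$}
  \KwOut{A maximal sequence of SP-reductions}
  Run Algorithm~\ref{algo_reduce}. If it empties $H$, return its deletions.\;
  Otherwise keep its final graph $H$, and let $s$ be its final node $v$.\;
  Compute a new level order $\prec$ of $H$ with root $s$. All nodes are unmarked. \label{line_order}\;
  \For{each node $v$ in the order $\prec$}
  {
    \If{$v$ is still in $H$ and has neither a child nor a marked neighbor in $H$}
    {
      If $v$ is prunable, prune it. Otherwise mark all its neighbors. \label{line_test}\;
    }
  }
  Delete all but one node from each class of twins of $H$. \label{line_twins}\;
  \Return{\textnormal{the sequence of all deletions.}}
  \caption{Reducing a matrix exhaustively.}
  \label{algo_maximal}
\end{algorithm}

\bigskip

\begin{theorem}
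  \label{thm_maximal}
  Algorithm~\ref{algo_maximal} computes SP-reductions that turn $A$ into an SP-reduced matrix, using linear time and space.
\end{theorem}

\begin{proof}
  All deletions are SP-reductions, and these preserve connectivity.
  Suppose that line~\ref{line_order} is reached.
  Then $s$ is not prunable, so for each neighbor of $s$ there is another one that is not its twin.
  These two nodes lie with $s$ on a blocking path for the old order, and hence on a wheel of $G$ by Lemma~\ref{lem_wheel}.
  By Lemma~\ref{lem_survive}, neither $s$ nor any of its neighbors ever becomes prunable.

  From now on, depths, parents and children refer to line~\ref{line_order}.
  The loop deletes a node either in its own iteration, when it has no child left, or in the iteration of a child, in favor of a twin of the same depth.
  The following therefore hold throughout the loop.
  \begin{enumerate}[label=(\roman*)]
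  \item
    \label{inv_stay}
    A node that is present after its own iteration is not deleted later in the loop.
  \item
    \label{inv_parent}
    Every node of $H$ other than $s$ has a parent in $H$.
  \item
    \label{inv_nested}
    If $x \prec y$ are nodes of $H$ of equal depth without children in $H$, and $N_H(y) \subseteq N_H(x)$, then $N_H(y) = N_H(x)$.
  \end{enumerate}
  Here \ref{inv_stay} holds because children precede their parents, and \ref{inv_parent} holds because a deleted parent leaves a twin that is also a parent.
  For the same reason, if $y$ initially had a parent not adjacent to $x$, it would still have one.
  So in \ref{inv_nested} all initial parents of $y$ are parents of $x$, and $x \prec y$ forces the two sets of parents to be equal.

  We claim that no node is prunable after the loop.
  Otherwise let $v$ be the $\prec$-first such node.
  Its depth is at least~$2$, so by~\ref{inv_parent} it has a remaining parent that has a remaining parent.
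  The former cannot be a twin of a child of $v$.
  Hence $v$ has no remaining child, and by~\ref{inv_stay} it had none in its own iteration.
  There are two possible reasons why it was not pruned then.

  \medskip
  \noindent
  \textbf{Case 1: $v$ was not prunable.}
  Consider the moment just before the deletion that made $v$ prunable, and let $w$ be the deleted node.
  By~\eqref{eq_twin}, this is the iteration of $w$, so $v \prec w$, and $w$ has no child and at most one neighbor left.
  Also, $w$ lies on an induced four-node path with inner node $v$.
  As neither $v$ nor $w$ has a child left, they are not adjacent.
  So the path has the form $(b,v,a,w)$, where $a$ is a parent of both.
  Then $N_H(w) = \{a\} \subsetneq N_H(v)$, contradicting~\ref{inv_nested}.

  \medskip
  \noindent
  \textbf{Case 2: $v$ was prunable but had a marked neighbor $a$.}
  The mark was set in the iteration of some $x \prec v$ that had no child left and, by~\ref{inv_stay}, survives the loop.
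  Thus $a$ is a parent of both $x$ and $v$.
  In the iteration of $v$, all other neighbors of $v$ were twins of $a$, so $N_H(v) \subseteq N_H(x)$.
  By~\ref{inv_nested} equality held.
  Hence $x$ was prunable and remained so, contradicting the choice of $v$.

  \medskip
  This proves the claim.
  By~\eqref{eq_twin}, the graph left by line~\ref{line_twins} has neither twins nor prunable nodes, so its matrix is SP-reduced.

  For the running time, the condition guarding line~\ref{line_test} is checked in $\orderO(1+|N_H(v)|)$ time.
  In line~\ref{line_test} we compare the list of one neighbor of $v$ with that of each other neighbor $b$, at cost $\orderO(|N_H(b)|)$.
  Then $b$ is deleted or marked, so it is never charged again.
  For line~\ref{line_twins} we sort the adjacency lists lexicographically and compare consecutive ones.
  This is linear as well, since radix sort orders nonempty strings of total length $L$ over $\{1,\dotsc,q\}$ in $\orderO(L+q)$ time and space~\cite[Section~3.2]{AhoHU}.
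\end{proof}

\section{Conclusion}
\label{sec_conclusion}

To recognize a series-parallel matrix, one does not have to search for copies.
A level order says which two rows or columns to compare next, and if they differ, a shortest path completes them to a wheel submatrix.
The same lemma handles ternary matrices and provides the starting point for an exhaustive reduction.
We have not implemented these algorithms, so we make no claim about their practical speed relative to the implementation in~\cite{Walter}.

\end{document}
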